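\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem*{thmone}{Theorem \ref{th:L}}
\newtheorem*{thmtwo}{Theorem \ref{th:plus}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\ent}{h}
\DeclareMathOperator{\Mah}{M}

\begin{document}

\title{The Entropy of Restricted Permutations by Two Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

Consider the permutations of $\Z^2$ in which every point stays put, moves one step east, or moves one step north. Elimelech proved that the topological entropy of this subshift and the growth rate of its periodic points both equal the Mahler measure of $1+z+w$. We give a short proof that uses only linear algebra and Jensen's formula. An averaged determinant bounds the number of periodic points from below, and the norm of a matrix of minors bounds the number of rectangular patterns from above. The two bounds agree up to a factor exponential in the perimeter. The same method applies to nearest-neighbour permutations of $\Z^2$.

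\section{Introduction}

For a finite set $A\subseteq\Z^2$, let $\Omega(A)$ be the space of permutations $\pi$ of $\Z^2$ whose displacements $\pi(k)-k$ all lie in $A$. This subshift of finite type was introduced by Schmidt and Strasser \cite{SS}. Our main concern is the set
\[ A_L=\{(0,0),(1,0),(0,1)\}. \]
Schmidt and Strasser showed that the topological entropy $\ent(\Omega(A_L))$ is the growth rate of the number of periodic points along a sparse sequence of periods, and asked whether the full sequence converges. Elimelech \cite[Theorem 2]{Eli} answered this question and identified the limit as
\[ \mu=\frac{1}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\abs{1+e^{ix}+e^{iy}}\,dx\,dy . \]

In Section~\ref{sec:L} we prove his theorem, with explicit bounds. Here $B_{n,m}(A)$ is the set of $n\times m$ patterns of $\Omega(A)$, $\fix_{n,m}(A)$ is the set of points with periods $(n,0)$ and $(0,m)$, and $\ent_p$ is the periodic entropy.

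\begin{thmone}
For all $n,m\geq1$,
\[ e^{\mu nm}\leq\abs{\fix_{n,m}(A_L)}\leq\abs{B_{n,m}(A_L)}\leq 2^{n+4m}e^{\mu nm}. \]
In particular,
\[ \lim_{n\to\infty}\frac{\log\abs{\fix_{n,n}(A_L)}}{n^2}=\ent_p(\Omega(A_L))=\ent(\Omega(A_L))=\mu. \]
\end{thmone}

The proof in \cite{Eli} passes to perfect matchings of the honeycomb lattice and then imports two results. The first is the free energy of toral dimers \cite{KOS}. It rests on Kasteleyn's sign rules \cite{Kas}, a formula combining four determinants, and Riemann sums of a singular integrand. The second is the reflection argument of \cite{SS}, which turns patterns into periodic points.

We need neither result, because we evaluate neither count exactly. On the torus we need only a \emph{lower} bound, so signs can be ignored, and averaging a determinant over two phases gives $e^{\mu nm}$ with no limit to take. On the rectangle we need only an \emph{upper} bound. There the points moving within a row keep their order, so all signs are positive and one operator norm suffices. The trivial middle inequality joins the two bounds.

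The tools have a long history. Determinants twisted by phases are standard in dimer theory \cite{Kas,KOS}. Counting non-crossing trajectories by minors is the idea of Karlin--McGregor and Gessel--Viennot \cite{KM,GV}, of which we use only the one-step case. Our matrix of minors is the free-fermion transfer matrix, due to Lieb \cite{Lieb} for dominoes; see \cite[Section 3]{Ste} for the honeycomb lattice. The closest work on restricted permutations after \cite{Eli} is that of Li and Schmidt \cite{LS}. They express the entropy over amenable groups through permanents and compare it with Fuglede--Kadison determinants. Proposition~\ref{prop:lower} is a finite-torus comparison of this kind. Finite-size estimates for the toral count alone appear in \cite{JH}. Our contribution is the pairing of two one-sided bounds, which removes the sign analysis, the singular sums and the construction of periodic points.

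Section~\ref{sec:plus}, which is not needed for Theorem~\ref{th:L}, applies the method to the other example solved in \cite{Eli}, the set $A_+=\{(\pm1,0),(0,\pm1)\}$.

\begin{thmtwo}
\[ \ent_p(\Omega(A_+))=\ent(\Omega(A_+))=\frac12\int_0^1\!\!\int_0^1\log(4-2\cos2\pi x-2\cos2\pi y)\,dx\,dy. \]
\end{thmtwo}

\section{Preliminaries}

We write $[n]=\{0,\dots,n-1\}$ and identify $\pi\in\Omega(A)$ with its displacement function $\omega\in A^{\Z^2}$, given by $\omega(k)=\pi(k)-k$.

\begin{definition}
Let $B_{n,m}(A)$ be the set of restrictions to $[n]\times[m]$ of the elements $\omega\in\Omega(A)$. Let $\fix_{n,m}(A)$ be the set of $\omega\in\Omega(A)$ that are invariant under translation by $n\Z\times m\Z$. The topological and periodic entropies are
\[ \ent(\Omega(A))=\limsup_{n,m\to\infty}\frac{\log\abs{B_{n,m}(A)}}{nm},\qquad
\ent_p(\Omega(A))=\limsup_{n,m\to\infty}\frac{\log\abs{\fix_{n,m}(A)}}{nm}. \]
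\end{definition}

A periodic point is determined by one period, so
\begin{equation}\label{eq:trivial}
\abs{\fix_{n,m}(A)}\leq\abs{B_{n,m}(A)}.
\end{equation}

Integrals over the unit circle $\T$ and over $\T^2$ are taken with respect to Haar probability measure. The Mahler measure of a nonzero Laurent polynomial is $\Mah(p)=\int_{\T^2}\log\abs p$, so that $\mu=\Mah(1+z+w)$.

\begin{fact}[Jensen's formula]\label{fact:jensen}
For complex $\alpha,\beta$, not both zero,
\[ \int_\T\log\abs{\alpha+\beta w}\,dw=\log\max(\abs\alpha,\abs\beta). \]
\end{fact}

Integrating first in $w$, we obtain
\begin{equation}\label{eq:mu}
\mu=\frac1\pi\int_0^\pi F(\theta)\,d\theta,\qquad F(\theta)=\log\max\bigl(1,|1+e^{i\theta}|\bigr).
\end{equation}
The function $F$ is even and non-increasing on $[0,\pi]$, with $F(0)=\log2$ and $F(\pi)=0$. In particular $0\leq\mu\leq\log2$.

For a square matrix $N$, let $\Lambda N$ be the matrix of all its minors. It is indexed by the subsets of the index set of $N$. Its $(X,Y)$ entry is $\det N[X,Y]$ if $\abs X=\abs Y$, and $0$ otherwise; the empty minor is $1$. We write $\norm{\cdot}$ for the Euclidean operator norm.

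\begin{fact}\label{fact:minors}
If $N$ is normal with eigenvalues $\lambda_j$, then $\norm{\Lambda N}=\prod_j\max(1,\abs{\lambda_j})$.
\end{fact}

Indeed, $\Lambda$ preserves the identity and adjoints, and by the Cauchy--Binet formula it preserves products. A unitary diagonalization of $N$ therefore gives one of $\Lambda N$, with eigenvalues $\prod_{j\in X}\lambda_j$.

\section{Permutations of $\Z^2$ Restricted by $A_L$}\label{sec:L}

\subsection{Periodic Points}
The lower bound holds for every restricting set.

\begin{proposition}\label{prop:lower}
Let $A\subseteq\Z^2$ be finite and non-empty, and let $p(z,w)=\sum_{a\in A}c_az^{a_1}w^{a_2}$ with all $\abs{c_a}=1$. Then for all $n,m\geq1$,
\[ \abs{\fix_{n,m}(A)}\geq e^{nm\Mah(p)}. \]
\end{proposition}

\begin{proof}
Put $G=\Z/n\Z\times\Z/m\Z$, and let $\delta_g$ denote the unit row vector at $g\in G$. For $(u,v)\in\T^2$, let $K$ be the $G\times G$ matrix whose row $g$ is
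\[ \sum_{a\in A}c_au^{a_1}v^{a_2}\,\delta_{g+a}. \]
Expanding $\det K$ multilinearly in the rows gives one term for each $\omega:G\to A$. This term has modulus $1$ if $g\mapsto g+\omega(g)$ is a bijection of $G$, and vanishes otherwise. In the first case the periodic lift of $\omega$ belongs to $\fix_{n,m}(A)$, because $k\mapsto k+\omega(k)$ translates each coset of $n\Z\times m\Z$ onto a coset, and permutes the cosets. Hence $\abs{\det K}\leq\abs{\fix_{n,m}(A)}$.

The characters of $G$ form an eigenbasis of $K$, with eigenvalues $p(u\zeta,v\xi)$, where $\zeta^n=\xi^m=1$. Therefore
\[ \log\abs{\fix_{n,m}(A)}\geq\sum_{\zeta^n=1}\ \sum_{\xi^m=1}\log\abs{p(u\zeta,v\xi)}. \]
Integrate over $(u,v)\in\T^2$. By rotation invariance, each of the $nm$ summands has integral $\Mah(p)$.
\end{proof}

\subsection{Rectangular Patterns}
Fix $n\geq1$. The following matrix describes the movement inside one row.

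\begin{definition}
For $X,Y\subseteq[n+1]$, put $D(X,Y)=1$ if $X\subseteq[n]$ and there is a bijection $f:X\to Y$ with $f(x)\in\{x,x+1\}$ for all $x\in X$. Otherwise put $D(X,Y)=0$.
\end{definition}

Such a bijection is increasing, since $x<x'$ gives $f(x)\leq x+1\leq x'\leq f(x')$. In particular, it is determined by $X$ and $Y$.

\begin{proposition}\label{prop:norm}
$\norm D\leq4e^{\mu n}$.
\end{proposition}

\begin{proof}
Let $S$ be the circulant matrix indexed by $[n+1]$ with $S(x,x')=1$ if $x'-x\equiv0$ or $1\pmod{n+1}$, and $S(x,x')=0$ otherwise. It is normal, with eigenvalues $1+\zeta$, where $\zeta^{n+1}=1$.

Suppose that $X\subseteq[n]$ and $\abs X=\abs Y$. No row in $X$ wraps around, so the nonzero terms of $\det S[X,Y]$ correspond to the bijections $f$ above. There is at most one, and it is increasing, so its sign is $+1$. Thus $\det S[X,Y]=D(X,Y)$. In other words, $D$ is obtained from $\Lambda S$ by replacing the rows with $n\in X$ by zero. By Fact~\ref{fact:minors},
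\[ \log\norm D\leq\log\norm{\Lambda S}=F(0)+2\sum_{1\leq j<(n+1)/2}F\Bigl(\frac{2\pi j}{n+1}\Bigr). \]
Each summand is at most the mean of $F$ over the interval of length $2\pi/(n+1)$ to the left of its argument. By \eqref{eq:mu}, the right side is therefore at most $\log2+(n+1)\mu\leq\log4+n\mu$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all $m\geq1$, we have $\abs{B_{n,m}(A_L)}\leq2^{n+1}4^{m-1}\norm D^m$.
\end{proposition}

\begin{proof}
Let $\pi\in\Omega(A_L)$ and $y\in[m]$. Let $X_y$ be the set of $x\in[n]$ for which $(x,y)$ does not move north. Let $Y_y\subseteq[n+1]$ be the set of columns in which these points land. Then $D(X_y,Y_y)=1$. By the uniqueness of $f$, the pair $(X_y,Y_y)$ determines $\pi$ on $[n]\times\{y\}$.

Now let $1\leq x\leq n-1$ and $y\geq1$. The preimage of $(x,y)$ is exactly one of $(x,y)$, $(x-1,y)$ and $(x,y-1)$. Hence
\[ x\in Y_y\iff\pi(x,y-1)\neq(x,y)\iff x\in X_{y-1}. \]
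This says that $R(Y_y,X_{y-1})=1$, where $R$ is the $0$--$1$ matrix of the relation ``equal outside $\{0,n\}$'' on subsets of $[n+1]$. This is an equivalence relation with classes of size $4$, so $R$ is a direct sum of $4\times4$ all-ones blocks and $\norm R=4$.

A pattern is thus determined by the sequence $X_{m-1},Y_{m-1},\dots,X_0,Y_0$, whose consecutive terms are related alternately by $D$ and $R$. Let $\one$ be the all-ones vector, which has $2^{n+1}$ coordinates. Counting all such sequences gives
\[ \abs{B_{n,m}(A_L)}\leq\one^{\mathsf T}D(RD)^{m-1}\one\leq2^{n+1}4^{m-1}\norm D^m. \qedhere \]
\end{proof}

The main theorem now follows.

\begin{theorem}\label{th:L}
For all $n,m\geq1$,
\[ e^{\mu nm}\leq\abs{\fix_{n,m}(A_L)}\leq\abs{B_{n,m}(A_L)}\leq 2^{n+4m}e^{\mu nm}. \]
In particular,
\[ \lim_{n\to\infty}\frac{\log\abs{\fix_{n,n}(A_L)}}{n^2}=\ent_p(\Omega(A_L))=\ent(\Omega(A_L))=\mu. \]
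\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:lower} with $p=1+z+w$. The second is \eqref{eq:trivial}. The third combines Propositions~\ref{prop:norm} and~\ref{prop:upper}. Take logarithms, divide by $nm$, and let $n,m\to\infty$.
\end{proof}

\section{Permutations of $\Z^2$ Restricted by $A_+$}\label{sec:plus}

Put
\[ \nu=\frac12\int_0^1\!\!\int_0^1\log(4-2\cos2\pi x-2\cos2\pi y)\,dx\,dy,\qquad p=z-z^{-1}+i(w-w^{-1}). \]
Since $|p(e^{i\alpha},e^{i\beta})|^2=4-2\cos2\alpha-2\cos2\beta$, we have $\Mah(p)=\nu$. The substitution $a=-izw$, $b=iz/w$ preserves Haar measure and turns $-zp$ into $(1+a)+b(1-a)$. We apply Fact~\ref{fact:jensen}, and note that on $\T$ the number $\sqrt2$ lies between $\abs{1+a}$ and $\abs{1-a}$. With $t=1/\sqrt2$, this gives
\begin{equation}\label{eq:nu}
\nu=\int_\T\log\max(\abs{1+a},\abs{1-a})\,da=2\int_\T\log\max(1,t\abs{1+a})\,da-\log t .
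\end{equation}

We first bound the number of patterns for $A_\square=\{0,1\}^2$, of which $A_+$ is an affine image.

\begin{proposition}\label{prop:square}
$\log\abs{B_{n,n}(A_\square)}\leq(\nu+o(1))n^2$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $D_t(X,Y)=t^{\abs X}D(X,Y)$. This is $\Lambda(tS)$ with some rows replaced by zero. By Fact~\ref{fact:minors}, \eqref{eq:nu} and the convergence of Riemann sums of a continuous function,
\[ \norm{D_t}^2\leq\prod_{\zeta^{n+1}=1}\max(1,t\abs{1+\zeta})^2=t^ne^{\nu n+o(n)}. \]

Given $\pi\in\Omega(A_\square)$, split $[n]$ into the set $X_y$ of those $x$ for which $(x,y)$ remains in row $y$, and its complement $X'_y$. Let $Y_y$ and $Y'_y$ be the sets of columns in which the two groups land. These four sets determine $\pi$ on $[n]\times\{y\}$, and
\[ D_t(X_y,Y_y)\,D_t(X'_y,Y'_y)=t^n. \]
Each $x\in\{1,\dots,n-1\}$ lies in exactly one of $Y'_y$ and $Y_{y+1}$, since $(x,y+1)$ has exactly one preimage. The matrix $R'$ of this relation is $R$ with its columns permuted, so $\norm{R'}=4$. The matrix $J$ of the relation $X\sqcup X'=[n]$ has norm $1$. Setting $T=D_t^{\mathsf T}JD_t$, we get
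\[ t^{n^2}\abs{B_{n,n}(A_\square)}\leq\one^{\mathsf T}T(R'T)^{n-1}\one\leq2^{n+1}4^{n-1}\norm{D_t}^{2n}\leq t^{n^2}e^{\nu n^2+o(n^2)}. \qedhere \]
\end{proof}

\begin{theorem}\label{th:plus}
$\ent_p(\Omega(A_+))=\ent(\Omega(A_+))=\nu$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:lower} and \eqref{eq:trivial} give $\nu\leq\ent_p(\Omega(A_+))\leq\ent(\Omega(A_+))$.

For the upper bound, let $\phi(x,y)=(x+y,x-y)$, so that $A_++(1,0)=\phi(A_\square)$. If $\pi\in\Omega(A_+)$, then $\pi+(1,0)$ permutes each coset of $\phi(\Z^2)$. In the coordinates given by $\phi$, it acts on that coset as an element of $\Omega(A_\square)$. Hence $\Omega(A_+)$ has at most $\abs{B_{n,n}(A_\square)}$ patterns on any translate of $\phi([n]^2)$.

Fix a tiling of $\Z^2$ by such translates. As $N_1,N_2\to\infty$, an $N_1\times N_2$ rectangle meets $(1+o(1))N_1N_2/n^2$ tiles. Thus $\ent(\Omega(A_+))\leq n^{-2}\log\abs{B_{n,n}(A_\square)}$ for every $n$, and Proposition~\ref{prop:square} completes the proof.
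\end{proof}

\section{Further questions and comments}

\begin{enumerate}
\item Perfect matchings: Joining $k$ in one copy of $\Z^2$ to $\pi(k)$ in another identifies $\Omega(A_L)$ with the dimer coverings of the honeycomb lattice \cite[Theorem 1]{Eli}. The toral free energy of that model, an input in \cite{Eli}, is therefore a consequence of Theorem~\ref{th:L}.
\item Mahler measures: The proof of Proposition~\ref{prop:lower} works unchanged in $\Z^d$ and for every subgroup of finite index. For which sets $A$ does some choice of the phases $c_a$ give $\Mah(p)=\ent(\Omega(A))$? For each such set, the periodic and topological entropies agree.
\item Scope: For $A_+$ we have treated the topological and periodic entropies only. The closed entropy, which counts permutations of a finite square, is computed in \cite{Eli} from Kasteleyn's formula and is not reproved here.
\end{enumerate}

\end{document}
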